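\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{algorithm,algorithmic}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\EF}{\mathrm{EF}}
\newcommand{\Trade}{\textsc{Trade}}

\title{\bfseries Approximation Schemes for Fair Rent Division\\ via Trading Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of assigning $n$ rooms to $n$ agents, and pricing the
rooms, so that no agent envies another. Arunachaleswaran, Barman, and Rathi proved
that this problem has a fully polynomial-time approximation scheme (FPTAS) when
utilities are continuous, decreasing, piecewise-linear functions of the price. We
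give a short proof of their theorem. Our algorithm repeats one step: a cycle of
agents move to their favorite rooms, and the rent of one of these rooms goes up
slightly. A single linear program at the end removes an exponentially small
additive error. The argument gives the original guarantees in full. It finds an
approximately envy-free solution with nonnegative rents and utilities, and it also
finds one whose rents add up exactly to a prescribed total.
\end{abstract}

\section{Introduction}

Rent division is a basic problem in the fair allocation of indivisible goods. A
group of roommates must decide who lives in which room and what each room costs.
The usual goal is \emph{envy-freeness}: at the chosen prices, every agent should
occupy a room that she likes best.

Envy-free solutions exist for a wide range of utility functions
\cite{Svensson,ADG}. When utilities are \emph{quasilinear}, that is, of the form
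value minus price, such solutions can also be computed in polynomial time
\cite{Aragones,Klijn}. Arunachaleswaran, Barman, and Rathi~\cite{ABR} went well
beyond this case. For arbitrary continuous, decreasing, piecewise-linear
utilities, they showed how to bring every agent within a factor $1+\eps$ of the
utility of her favorite room, in time polynomial in $1/\eps$ and the input size.

Their proof passes through exact solutions of a nearby instance. They round all
slopes to powers of $1+\eps$, attach quasilinear tails to the utilities, and solve
the quasilinear problem to obtain a starting point. They then lower the prices,
solving a maximum-weight perfect matching problem and a linear program at every
step. The analysis combines a refinement of the perturbation lemma of Alkan et
al.~\cite{ADG}, a lattice argument showing that prices move monotonically, and a
potential built from matching weights and linear pieces. The purpose of this paper
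is to show that the FPTAS can be obtained without this machinery.

\medskip\noindent
{\bf Our Results and Techniques}
We reprove the approximation theorems of~\cite{ABR} with one algorithm.
\begin{itemize}
\item We find an approximately envy-free solution with nonnegative rents. The
utilities are nonnegative too, under the standard assumption that a free room has
nonnegative utility (Theorem~\ref{thm:main}). This is the main theorem
of~\cite{ABR}.
\item We find an approximately envy-free solution with any given total rent
(Theorem~\ref{thm:fixed}). The utilities are nonnegative under the same condition
as in~\cite{ABR} (Theorem~\ref{thm:ir}).
\end{itemize}

The idea is to tolerate a little envy from the outset. Mark a geometric grid of
\emph{levels} on the utility axis, and call an agent \emph{settled} if no level
lies strictly between her utility for her own room and her utility for her
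favorite room. At any prices, some cycle of agents can trade so that each of them
gets a favorite room. We then raise the rent of one of these agents until her
utility falls to the next level. Neither step unsettles anyone. Since rents only
rise, each agent--room pair reaches each level at most once, which bounds the
number of steps. Since all rooms are occupied at all times, we can stop at the
moment the rents meet their target.

A geometric grid accumulates at zero, so we cut it off at an exponentially small
$\delta$. This leaves an additive error of at most $2\delta$. With the allocation
and the linear pieces fixed, the least possible error is the value of a linear
program whose coefficients are bounded independently of $\delta$. For small enough
$\delta$, that value must be zero.

The paper~\cite{ABR} also contains exact algorithms and truthful mechanisms for
special instances, and a proof that the exact problem is in
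$\mathrm{PPAD}\cap\mathrm{PLS}$. We neither use nor reprove those results.

\medskip\noindent
{\bf Further Related Work}
The only earlier proof of the FPTAS that we know is the one in~\cite{ABR}.
Velez~\cite{Velez} builds on its technique to compute maxmin envy-free solutions
when the slopes come from a fixed finite set.

The ingredients of our proof are known; the contribution is their combination. The
trading step is one step of Gale's top trading cycle procedure~\cite{SS}. Rotations
along envy cycles are interleaved with payments by Klijn~\cite{Klijn}, for
quasilinear utilities, and are used by Lipton et al.~\cite{LMMS} to keep envy
bounded while goods are handed out. Raising one price at a time, while each agent
stays close to her best option, is the principle of ascending auctions
\cite{CK,DGS,Bertsekas}. Zheng and Henzinger~\cite{ZH} use geometrically spaced
utilities in an auction for approximate weighted matching. Finally, a linear
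system that is feasible up to an exponentially small error is feasible; this
observation is familiar from the analysis of the ellipsoid method~\cite{GL}, and
Etessami and Yannakakis~\cite{EY} round approximate fixed points of
piecewise-linear maps in the same way.

\section{Notation and Preliminaries}

\noindent
{\bf Problem Instance}
An instance has $n$ agents and $n$ rooms. Agent $a$ has utility $v_a(r,x)$ for
room $r$ at price $x\in\mathbb{R}$. As in~\cite{ABR}, each $v_a(r,\cdot)$ is
continuous and piecewise linear, and all of its slopes are negative. The input
lists its finitely many pieces using rational numbers written in binary. A
function given only for $x\geq0$ is extended to the left by continuing its first
piece. Thus $v_a(r,\cdot)$ is a decreasing bijection of $\mathbb{R}$ that can be
evaluated and inverted in polynomial time.

\medskip\noindent
{\bf Allocations and Solutions}
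A \emph{solution} $(\pi,p)$ consists of a bijection $\pi$ from agents to rooms and
a price vector $p\in\mathbb{R}^n$. For the solution under discussion, we write
\[
u_a:=v_a(\pi(a),p_{\pi(a)})\qquad\text{and}\qquad m_a:=\max_r v_a(r,p_r).
\]
A room that attains this maximum is a \emph{favorite} of $a$. We always have
$u_a\leq m_a$, and the solution is envy free if equality holds for every agent.

\medskip\noindent
{\bf Approximate Solutions}
We use the notion of approximation from~\cite{ABR}, which covers utilities of both
signs.

\begin{definition}
A solution is \emph{$\eps$-$\EF$} if $(1+\eps)u_a\geq m_a$ for every agent with
$u_a\geq0$, and $u_a\geq(1+\eps)m_a$ for every agent with $u_a<0$. Equivalently,
\begin{equation}\label{eq:ef}
m_a\leq\max\Bigl\{(1+\eps)u_a,\ \frac{u_a}{1+\eps}\Bigr\}
\qquad\text{for every agent } a.
\end{equation}
\end{definition}

In an $\eps$-$\EF$ solution, $m_a\geq0$ implies $u_a\geq0$. Decreasing $\eps$ only
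strengthens~\eqref{eq:ef}, so we assume throughout that $\eps=1/K$ for a positive
integer $K$.

\medskip\noindent
{\bf Linear Programs}
We use two textbook facts~\cite{Schrijver}. First, rational linear programs can be
solved in polynomial time. Second, if a nonempty polyhedron contains no line, then
a linear function that is bounded below on it attains its minimum at a vertex.

\section{Main Results}

The following statements are Theorems~2, 3, and~4 of~\cite{ABR}. The first
includes the nonnegativity guarantees that accompany it there.

\medskip\noindent
{\bf Nonnegative Rents:}

\begin{restatable}{theorem}{ThmMain}\label{thm:main}
For every instance, an $\eps$-$\EF$ solution $(\pi,p)$ with $\min_r p_r=0$ can be
found in time polynomial in $1/\eps$ and the input size. If $v_a(r,0)\geq0$ for
all $a$ and $r$, then every agent has nonnegative utility in this solution.
\end{restatable}

\noindent
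{\bf Prescribed Total Rent:}

\begin{restatable}{theorem}{ThmFixed}\label{thm:fixed}
For every instance and every rational total rent $C$, an $\eps$-$\EF$ solution
$(\pi,p)$ with $\sum_r p_r=C$ can be found in time polynomial in $1/\eps$ and the
input size.
\end{restatable}

\begin{restatable}{theorem}{ThmIR}\label{thm:ir}
Define $z^a_r$ by $v_a(r,z^a_r)=0$. If $\sum_r z^a_r\geq C$ for every agent $a$,
then every agent has nonnegative utility in the solution of
Theorem~\ref{thm:fixed}.
\end{restatable}

\section{Trading Algorithm for a Grid of Utility Levels}

To treat both kinds of target at once, let $\phi(p)$ denote either $\min_r p_r$ or
$\sum_r p_r$. We look for prices with $\phi(p)=0$. For either choice, $\phi(p)<0$
implies that some price is negative, and $\phi(p)=0$ implies that some price is
nonnegative.

Fix a rational $\delta\in(0,1]$. The \emph{levels} are the numbers
\[
\pm\,\delta(1+\eps)^k,\qquad k=0,1,2,\ldots
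\]
Agent $a$ is \emph{settled} if there is no level $g$ with $u_a<g<m_a$.

Let $B$ be the least level that exceeds every $|v_a(r,0)|$. Let $M>0$ be the least
number such that $v_a(r,-M)\geq B+1$ for all $a$ and $r$.
Algorithm~\ref{alg:trade} starts with all prices equal to $-M$. The cycle in
Step~\ref{step:trade} always exists, because every agent points at someone; it may
consist of a single agent.

\begin{algorithm}[ht]
\caption{\Trade}\label{alg:trade}
{\bf Input:} An instance, the function $\phi$, and parameters $\eps$ and $\delta$\\
{\bf Output:} A solution $(\pi,p)$ with $\phi(p)=0$ in which every agent is settled
\begin{algorithmic}[1]
\STATE Let $\pi$ be any allocation, and set $p_r\leftarrow-M$ for every room $r$.
\WHILE{$\phi(p)<0$}
\STATE Let every agent point at the occupant of one of her favorite rooms. Find a
cycle, and move each agent on it into the room of the agent she points at.
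\label{step:trade}
\STATE Pick an agent $a$ on the cycle. Let $r$ be her room, and let $g$ be the
largest level strictly below $v_a(r,p_r)$. \label{step:pick}
\STATE Raise $p_r$ until $v_a(r,p_r)=g$ or $\phi(p)=0$, whichever happens first.
\label{step:raise}
\ENDWHILE
\STATE Return $(\pi,p)$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:time}
\Trade{} stops with $\phi(p)=0$, in time polynomial in $1/\eps$, the input size,
and the bit length of $\delta$.
\end{lemma}

\begin{proof}
Let $V:=\max_{a,r}v_a(r,-M)$, and consider the triple $(a,r,g)$ chosen in
Step~\ref{step:pick}. At that moment $v_a(r,p_r)=m_a$. Some price is negative, so
$m_a>-B$. All prices are at least $-M$, so $m_a\leq V$. Since $-B$ is a level, it
follows that $g\in[-B,V]$.

Unless the iteration is the last one, it ends with $v_a(r,p_r)=g$. Prices never
fall, so a later iteration that picks the same $a$ and $r$ picks a smaller level.
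Hence no triple is chosen twice, and there are at most $n^2N$ iterations, where
$N$ is the number of levels in $[-B,V]$. Step~\ref{step:raise} never makes
$\phi(p)$ positive, so the loop ends with $\phi(p)=0$.

It remains to bound the sizes of the numbers. We have
$B\leq1+2\max_{a,r}|v_a(r,0)|$, so $M$ and $V$ are at most exponential in a
polynomial of the input size. As $B<V$, we get $N=O(1+\eps^{-1}\log(V/\delta))$.
Thus $N$ is polynomial, and so are the bit lengths of $M$ and of the levels in
$[-B,V]$. Before the last update, every price $p_r$ equals $-M$ or solves
$v_a(r,p_r)=g$ for some agent $a$ and one of these levels $g$. The last update may
instead set $p_r$ to $0$ or to $-\sum_{s\neq r}p_s$. So all prices have polynomial
bit length, and each iteration takes polynomial time.
\end{proof}

\begin{lemma}\label{lem:settled}
Every agent is settled in the solution returned by \Trade.
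\end{lemma}

\begin{proof}
We first show that the following invariant holds throughout:
\begin{center}
\emph{every room with price above $-M$ has a settled occupant.}
\end{center}
Initially there is no such room. Step~\ref{step:trade} gives every room on the
cycle an occupant for whom it is a favorite, and changes nothing else. Now
consider Step~\ref{step:raise}. Before it, the chosen agent has $u_a=m_a=:m$.
After it, $g\leq u_a\leq m_a\leq m$. No level lies strictly between $g$ and $m$,
so $a$ is settled. For any other agent $b$, the step leaves $u_b$ unchanged and
cannot increase $m_b$, so $b$ remains settled if she was. This proves the
invariant.

At the end $\phi(p)=0$, so some room $r$ has $p_r\geq0$. Its occupant $a$ is
settled, and $u_a\leq v_a(r,0)<B$. Since $B$ is a level, $m_a\leq B$. A room still
priced at $-M$ would give $a$ utility greater than $B$, so there is no such room.
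The invariant therefore applies to all rooms.
\end{proof}

\section{Approximation Algorithm for Nonnegative Rents}

A settled agent satisfies~\eqref{eq:ef} up to an additive error of $2\delta$. We
verify this and then remove the error, for both choices of $\phi$.

\begin{lemma}\label{lem:near}
If agent $a$ is settled, then $m_a\leq\alpha_au_a+2\delta$ for some
$\alpha_a\in\{1+\eps,\ 1,\ 1/(1+\eps)\}$.
\end{lemma}

\begin{proof}
There are consecutive levels $g<g'$ with $g\leq u_a\leq m_a\leq g'$. If both are
positive, then $m_a\leq g'=(1+\eps)g\leq(1+\eps)u_a$. If both are negative, then
$m_a\leq g'=g/(1+\eps)\leq u_a/(1+\eps)$. Otherwise $g=-\delta$ and $g'=\delta$,
so $m_a\leq u_a+2\delta$.
\end{proof}

\begin{lemma}[Approximation Guarantee]\label{lem:round}
For every instance and either choice of $\phi$, an $\eps$-$\EF$ solution $(\pi,x)$
with $\phi(x)=0$ can be found in time polynomial in $1/\eps$ and the input size.
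\end{lemma}

\begin{proof}
Write each linear piece of each utility as $x\mapsto c-\lambda x$. Let $D$ be the
product of the denominators of all these numbers $c,\lambda$ and of all the
breakpoints, and let $Q$ be the least positive integer that bounds their absolute
values. Recalling that $\eps=1/K$, set
\[
H:=3K(K+1)DQ,\qquad \Delta:=(n+1)!\,H^{n+1},\qquad \delta:=\frac{1}{3\Delta}.
\]
This $\delta$ has polynomial bit length. Run \Trade. By
Lemmas~\ref{lem:time}--\ref{lem:near}, we obtain in polynomial time a solution
$(\pi,p)$ with $\phi(p)=0$, and factors $\alpha_a$ with
$m_a\leq\alpha_au_a+2\delta$ for all $a$.

For each room $r$, cut the real line at $0$ and at the breakpoints of
$v_1(r,\cdot),\ldots,v_n(r,\cdot)$. Let $I_r$ be one of the resulting closed
intervals or half-lines that contains $p_r$. Every $v_a(r,\cdot)$ is affine on
$I_r$. If $\phi$ is the sum, let $Z:=\{x:\sum_r x_r=0\}$. If $\phi$ is the minimum,
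pick a room $\rho$ with $p_\rho=0$ and let $Z:=\{x:x\geq0,\ x_\rho=0\}$. In both
cases $p\in Z$, and $\phi$ vanishes on $Z$. Consider the following linear program
in the $n+1$ variables $(x,t)$:
\begin{align*}
\text{minimize}\quad & t\\
\text{subject to}\quad
 & v_a(r,x_r)\leq\alpha_a\,v_a(\pi(a),x_{\pi(a)})+t &&\text{for all } a \text{ and } r,\\
 & x_r\in I_r &&\text{for all } r,\\
 & x\in Z,\quad t\geq0.
\end{align*}
The point $(p,2\delta)$ is feasible, so the optimal value $t^*$ satisfies
$0\leq t^*\leq2\delta<1/\Delta$.

Every variable is bounded on at least one side, so the feasible region contains no
line and $t^*$ is attained at a vertex. A vertex is the unique solution of $n+1$ of
the constraints, taken as equations. After we multiply the constraints by
$K(K+1)D$, all coefficients and constant terms are integers of absolute value at
most $H$. By Cramer's rule, $t^*$ is an integer divided by a nonzero determinant of
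absolute value at most $(n+1)!\,H^{n+1}=\Delta$. Since $0\leq t^*<1/\Delta$, we
conclude that $t^*=0$.

Solve the program to obtain an optimal point $(x,0)$. Then $\phi(x)=0$. In the
solution $(\pi,x)$, every agent has $m_a\leq\alpha_au_a$, and this
implies~\eqref{eq:ef}.
\end{proof}

\ThmMain*

\begin{proof}
Apply Lemma~\ref{lem:round} with $\phi(p)=\min_r p_r$. In the resulting solution,
some room $\rho$ has price zero. If $v_a(\rho,0)\geq0$, then $m_a\geq0$, and hence
$u_a\geq0$ by~\eqref{eq:ef}.
\end{proof}

\noindent
{\bf Positive Base Values:}
If every $v_a(r,0)$ is strictly positive, then Theorem~\ref{thm:main} needs no
linear program. Run \Trade{} with $\phi(p)=\min_r p_r$ and
$\delta=\frac12\min\{1,\min_{a,r}v_a(r,0)\}$. At the end some room is free, so
$m_a>\delta$ for every agent. Only the first case in the proof of
Lemma~\ref{lem:near} can then occur, and the output is already $\eps$-$\EF$.

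\section{Fair Rent Division with a Prescribed Total Rent}

The remaining theorems follow from the other choice of $\phi$.

\ThmFixed*

\begin{proof}
Apply Lemma~\ref{lem:round} with $\phi(x)=\sum_r x_r$ to the shifted utilities
$x\mapsto v_a(r,x+C/n)$, and add $C/n$ to every price that it returns.
\end{proof}

\ThmIR*

\begin{proof}
Fix an agent $a$. Since $\sum_r p_r=C\leq\sum_r z^a_r$, some room $r$ has
$p_r\leq z^a_r$. Thus $m_a\geq v_a(r,p_r)\geq0$, and hence $u_a\geq0$
by~\eqref{eq:ef}.
\end{proof}

\begin{thebibliography}{LMMS04}

\bibitem[ABR18]{ABR}
E.~R. Arunachaleswaran, S.~Barman, and N.~Rathi.
Fully polynomial-time approximation schemes for fair rent division.
arXiv:1807.04163, 2018.

\bibitem[ADG91]{ADG}
A.~Alkan, G.~Demange, and D.~Gale.
Fair allocation of indivisible goods and criteria of justice.
\emph{Econometrica}, 59(4):1023--1039, 1991.

\bibitem[Ara95]{Aragones}
E.~Aragones.
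A derivation of the money Rawlsian solution.
\emph{Social Choice and Welfare}, 12(3):267--276, 1995.

\bibitem[Ber88]{Bertsekas}
D.~P. Bertsekas.
The auction algorithm: A distributed relaxation method for the assignment problem.
\emph{Annals of Operations Research}, 14:105--123, 1988.

\bibitem[CK81]{CK}
V.~P. Crawford and E.~M. Knoer.
Job matching with heterogeneous firms and workers.
\emph{Econometrica}, 49(2):437--450, 1981.

\bibitem[DGS86]{DGS}
G.~Demange, D.~Gale, and M.~Sotomayor.
Multi-item auctions.
\emph{Journal of Political Economy}, 94(4):863--872, 1986.

\bibitem[EY10]{EY}
K.~Etessami and M.~Yannakakis.
On the complexity of Nash equilibria and other fixed points.
\emph{SIAM Journal on Computing}, 39(6):2531--2597, 2010.

\bibitem[GL81]{GL}
P.~G\'acs and L.~Lov\'asz.
Khachiyan's algorithm for linear programming.
\emph{Mathematical Programming Study}, 14:61--68, 1981.

\bibitem[Kli00]{Klijn}
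F.~Klijn.
An algorithm for envy-free allocations in an economy with indivisible objects and
money.
\emph{Social Choice and Welfare}, 17(2):201--215, 2000.

\bibitem[LMMS04]{LMMS}
R.~J. Lipton, E.~Markakis, E.~Mossel, and A.~Saberi.
On approximately fair allocations of indivisible goods.
In \emph{Proceedings of the 5th ACM Conference on Electronic Commerce}, pages
125--131, 2004.

\bibitem[Sch86]{Schrijver}
A.~Schrijver.
\emph{Theory of Linear and Integer Programming}.
Wiley, 1986.

\bibitem[SS74]{SS}
L.~Shapley and H.~Scarf.
On cores and indivisibility.
\emph{Journal of Mathematical Economics}, 1(1):23--37, 1974.

\bibitem[Sve83]{Svensson}
L.-G. Svensson.
Large indivisibles: An analysis with respect to price equilibrium and fairness.
\emph{Econometrica}, 51(4):939--954, 1983.

\bibitem[Vel20]{Velez}
R.~A. Velez.
A polynomial algorithm for maxmin and minmax envy-free rent division on a soft
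budget.
arXiv:2002.02966, 2020.

\bibitem[ZH23]{ZH}
D.~W. Zheng and M.~Henzinger.
Multiplicative auction algorithm for approximate maximum weight bipartite matching.
arXiv:2301.09217, 2023.

\end{thebibliography}
\end{document}
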